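\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\E{{\mathbb E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{Maximizing the number of nonnegative subsets\\ when exceptions are allowed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Aydinian and Huang proved that if all subsets of size larger than $k$
of a set of $n$ real numbers have negative sums, then at most
$\binom{n-1}{k-1}+\cdots+\binom{n-1}{0}+1$ of the remaining subsets have
nonnegative sums. How many exceptions to the hypothesis does it take to
destroy the conclusion? We show that for all $n$ exceeding an absolute
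constant and every $1\le k\le n-2$, the answer is exactly
$\min\{\binom{n-2}{k-1},\sum_{i\ge k-1}\binom{n-3}{i}\}$, and we determine
the extremal families below this threshold. The proof combines spectral
estimates for sums over random subsets with an analysis of the subset sums
that lie between zero and the total sum.
\end{abstract}

\section{Introduction}

Consider real numbers $x_1\ge\cdots\ge x_n$, and call a set $A\subset[n]$
\emph{nonnegative} or \emph{negative} according to the sign of
$x(A)=\sum_{i\in A}x_i$. Fix $1\le k<n$, and call $A$ \emph{small} if
$|A|\le k$ and \emph{large} otherwise. For the sequence $(k-1,-1,\ldots,-1)$
no large set is nonnegative, while the small nonnegative sets are the empty
set and all small sets containing $1$. We refer to this family as the
\emph{star}. Its size is
$$
F(n,k)=\binom{n-1}{k-1}+\cdots+\binom{n-1}{0}+1 .
$$
Answering a question of Tsukerman, Alon, Aydinian and Huang \cite{AAH} proved
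that if every large set is negative, then there are at most $F(n,k)$
nonnegative sets. They also proved that for $k\le n-2$ equality requires
$x_2<0$.

Thus a sequence with more than $F(n,k)$ small nonnegative sets has at least
one large nonnegative set. How many must it have? This question is related to
the theorem of \cite{AAH} as Rademacher's theorem on the number of triangles
(see \cite{Er}) is related to Mantel's theorem. Put
$$
T_1=\binom{n-2}{k-1},\qquad T_2=\sum_{i\ge k-1}\binom{n-3}{i},\qquad
T(n,k)=\min\{T_1,T_2\}.
$$
Our main result is that the bound of \cite{AAH} survives any number of
exceptions below $T(n,k)$.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that the following holds for all
$n\ge n_0$ and $1\le k\le n-2$. If fewer than $T(n,k)$ subsets of size larger
than $k$ are nonnegative, then at most $F(n,k)$ subsets of size at most $k$
are nonnegative. For every such $n$ and $k$, this becomes false if $T(n,k)$
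is replaced by $T(n,k)+1$.
\end{theorem}

For $k=n-1$ there is only one large set, so nothing can be added to
\cite{AAH}. When $k/n$ is bounded away from $0$ and $1$, the number of
exceptions allowed is a constant fraction of $\binom{n}{k+1}$. A comparison
with a geometric series shows that the minimum in $T(n,k)$ passes from $T_1$
to $T_2$ at $k=(\frac{\sqrt5-1}{2}+o(1))n$. The uniqueness of the star
persists as well, except possibly at the last admissible number of
exceptions.

\begin{theorem}\label{unique}
Under the assumptions of Theorem \ref{main}, suppose that exactly $F(n,k)$
small sets are nonnegative. Then either these sets form the star, or they are
obtained from the star by replacing one member by $\{2\}$. In the second case
exactly $T_1-1$ large sets are nonnegative.
\end{theorem}

Two constructions show that $T(n,k)$ is best possible. For the sequence
$(k-1,0,-1,\ldots,-1)$ the small nonnegative sets are those of the star
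together with $\{2\}$, and the large ones are the $T_1$ sets of size $k+1$
containing $\{1,2\}$. Next take
$$
(k-1,\,k-1,\,-1,\ldots,-1,\,-k-1).
$$
Compared with the star, we lose the $\sum_{i\le k-2}\binom{n-3}{i}$ small
sets meeting $\{1,2,n\}$ in $\{1,n\}$, and gain the
$\sum_{i\le k-1}\binom{n-3}{i}$ small sets meeting it in $\{2\}$. Hence
$F(n,k)+\binom{n-3}{k-1}$ small sets are nonnegative. Every large nonnegative
set contains $1$ and $2$, avoids $n$, and has at least $k-1$ other elements,
so there are at most $T_2$ of them. The second case of Theorem \ref{unique}
occurs whenever $k\ge2$ and $T_1\le T_2$: in the first construction, subtract
a small $\varepsilon>0$ from each of the last $k-1$ entries and add
$(k-2)\varepsilon$ to $x_1$.

Theorem \ref{main} also determines the largest total number of nonnegative
sets when at most $L<T(n,k)$ of them are large: it is $F(n,k)+L$. To attain
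this value, take $x_2,\ldots,x_n$ close to $-1$ with distinct subset sums,
and increase $x_1$ until exactly $L$ sets of size $k+1$ are nonnegative.

The second proof in \cite{AAH} uses only that the nonnegative sets are closed
under disjoint unions. This property is too weak for Theorem \ref{main}.
Indeed, adding to the star one $k$-set avoiding $1$ and closing under
disjoint unions creates at most $2^{n-k-1}$ large sets, and for $k=n/2$ this
is only about the square root of $T(n,k)$.

In Section \ref{sec_tools} we collect the estimates on sums over random
subsets that we use instead. Section \ref{sec_main} contains the proofs of
both theorems, divided according to the ratio $k/n$. We close with some
remarks, including an explicit construction of a perfect matching asked for
in \cite{AAH}. Throughout, $\binom{n}{\le r}=\sum_{i\le r}\binom ni$,
$X_+=\max\{X,0\}$ and $X_-=\max\{-X,0\}$.

\section{Sums over random subsets}\label{sec_tools}

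Lower bounds on the number of nonnegative sets of one given size are the
subject of the Manickam--Mikl\'os--Singhi conjecture. It states that if
$n\ge4j$, then any $n$ reals with nonnegative total have at least
$\binom{n-1}{j-1}$ nonnegative $j$-subsets. Alon, Huang and Sudakov
\cite{AHS} proved it for $n\ge33j^2$, Pokrovskiy \cite{Po} proved it for
$n\ge10^{46}j$, and complete proofs have recently appeared in
\cite{FC,IKT,WL}. Pokrovskiy's range is enough for us, and we use it only to
dispose of one case: in both constructions above the total is negative.

We quote two more facts. The first is a case of a theorem of Frankl
\cite{Fr}: if $N\ge5j-2$, then a family of $j$-subsets of $[N]$ with no three
pairwise disjoint members has size at most $\binom Nj-\binom{N-2}{j}$. The
second is that the disjointness matrix of $a$-subsets and $b$-subsets of
$[n]$, where $a+b\le n$, has squared singular values
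$\binom{n-a-d}{b-d}\binom{n-b-d}{a-d}$ for $0\le d\le\min\{a,b\}$ (see, e.g.,
\cite[Section 2.2]{WL}). Consequently, if $(A,B)$ is a uniformly random pair
of disjoint sets of sizes $a,b<n$, then for all functions $f,g$,
\begin{equation}\label{cov}
\Cov(f(A),g(B))^2\le\frac{ab}{(n-a)(n-b)}\,\Var f(A)\,\Var g(B).
\end{equation}

The next two lemmas compare the spectral expansions of the positive and
negative parts of a linear function. Arguments of this kind go back to
Lata{\l}a and Oleszkiewicz \cite{LO}, and a closely related inequality for
positive parts on the Johnson graph is due to Iarovikova, Kupavskii and Tian
\cite[Section 3]{IKT}. The inequality in the first lemma is a theorem of Wen
and Lv \cite[Theorem 1.5]{WL}. We give a different proof because we need the
case of equality.

\begin{lemma}\label{bernoulli}
Let $0<q<1/2$ and $\rho=1-q$. Let $d\ge1$, let $z_1,\ldots,z_d$ be nonzero
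reals, and put $X=\sum_i z_i(\xi_i-q)$, where the $\xi_i$ are independent
Bernoulli variables of mean $q$. Then $\Pr(X>0)\ge\rho q$, and equality
implies that $d=2$ and $z_1=-z_2$.
\end{lemma}
\begin{proof}
Suppose that $\mu=\Pr(X>0)\le\rho q$. Put $f=X_+$, $g=X_-$ and
$m=\E f=\E g>0$, and define
$$
U_i=\frac{f|_{\xi_i=1}-f|_{\xi_i=0}}{z_i}\in[0,1],\qquad \pi_i=\E U_i,\qquad
w_i=\rho qz_i^2\,\pi_i(1-\pi_i).
$$
Expand $f$ and $g$ in the orthonormal basis
$\prod_{i\in S}(\xi_i-q)/\sqrt{\rho q}$. Since $f-g=X$, their coefficients at
$\{i\}$ are $\sqrt{\rho q}\,z_i\pi_i$ and $\sqrt{\rho q}\,z_i(\pi_i-1)$, and
their coefficients agree when $|S|\ge2$. With $W=\sum_{|S|\ge2}\hat f(S)^2$,
the identity $\E fg=0$ reads $\sum_i w_i=m^2+W$. Moreover,
$$
w_i\ge\rho qz_i^2\Var U_i=\sum_{S\ni i,\ |S|\ge2}\hat f(S)^2 .
$$
Hence $\sum_j w_j\ge2W$ and $\sum_{j\ne i}w_j\ge W$. It follows that
$\sum_jw_j\le2m^2$ and that $w_i\le m^2$ for every $i$.

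If $z_i>0$ then $\pi_i\le\Pr(X>0\mid\xi_i=1)\le\rho$, and if $z_i<0$ then
$\pi_i\le\Pr(X>0\mid\xi_i=0)\le q$. If $i\ne j$ and $z_i,z_j>0$, then
$q\pi_i+q\pi_j\le\mu+q^2\le q$. Thus $\pi_i+\pi_j\le1$ for all $i\ne j$. Say
$\pi_1$ is the largest of the $\pi_i$, and put $\pi=\max\{\pi_1,1/2\}\le\rho$.
Then $\pi_j\le1-\pi$ for $j\ge2$, and by Cauchy--Schwarz,
$$
\frac{m^2}{\mu}\le\E f^2=\E fX=\sum_i\frac{w_i}{1-\pi_i}
\le\frac{w_1}{1-\pi}+\frac{2m^2-w_1}{\pi}
\le\frac{m^2}{\pi(1-\pi)}\le\frac{m^2}{\rho q}.
$$
So equality holds throughout. In particular $\mu=\rho q$, and $\pi_1=\rho$,
which forces $z_1>0$. Also $f$ is constant on its support, which is therefore
the unique point where $X$ is maximal. This point has probability
$q^a\rho^{d-a}$, where $a\ge1$ is the number of positive $z_i$. Hence $a=1$
and $d=2$. Finally, $X\le0$ at $(0,0)$ and at $(1,1)$, so $z_1+z_2=0$.
\end{proof}

\begin{lemma}\label{slice}
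Let $N\ge4$ and $1\le r<N$, let $y_1,\ldots,y_N,s$ be reals, and put
$X=y(C)-s$, where $C$ is a uniformly random $r$-subset of $[N]$. Let
$\mu=\Pr(X>0)$ and $\pi=\max_{i\ne j}\Pr(X>0\mid i\in C,\ j\notin C)$. Then
$$
(1-\pi)(1-\mu)\,\E X_+\le3\mu\,\E X_- .
$$
\end{lemma}
\begin{proof}
We may assume that $\mu>0$. The Laplacian $\Lambda$ of the Johnson graph on
the $r$-sets has eigenvalues $d(N+1-d)$ for $0\le d\le\min\{r,N-r\}$. The
eigenspace for $d=0$ consists of the constants, and the one for $d=1$ of the
functions $C\mapsto\sum_{i\in C}\phi_i$ with $\sum_i\phi_i=0$ (see
\cite{GM}). Write $h_d$ for the components of a function $h$.

Put $f=X_+$ and $g=X_-$, so that $f_d=g_d$ for $d\ge2$, and let
$W=\sum_{d\ge2}\E f_d^2$ and $w=-\E f_1g_1$. As $f$ and $g$ are nonnegative
and have disjoint supports,
$$
0=\E fg=\E f\,\E g-w+W,\qquad 0\ge\E(f\,\Lambda g)\ge-Nw+2(N-1)W.
$$
Therefore $W\le2w/3$ and $w\le3\,\E f\,\E g$.

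For a function $h$ let $\partial_{ij}h=\E[h(D\cup\{i\})-h(D\cup\{j\})]$,
where $D$ is a uniformly random $(r-1)$-set avoiding $i$ and $j$. This is a
multiple of the inner product of $h$ with $1_{i\in C}-1_{j\in C}$, so it
depends only on $h_1$, and it equals $\phi_i-\phi_j$ if $h_1$ has
coefficients $\phi$. Hence
$\E h_1h'_1=c\sum_{i<j}\partial_{ij}h\,\partial_{ij}h'$ for all $h,h'$, with
a constant $c=c(N,r)>0$. If $y_i\ge y_j$, then
$f(D\cup\{i\})-f(D\cup\{j\})$ lies in $[0,y_i-y_j]$ and vanishes unless
$X(D\cup\{i\})>0$. So $\partial_{ij}f=\pi_{ij}(y_i-y_j)$ and
$\partial_{ij}g=(\pi_{ij}-1)(y_i-y_j)$ for some $0\le\pi_{ij}\le\pi$, and
$$
w=c\sum_{i<j}\pi_{ij}(1-\pi_{ij})(y_i-y_j)^2\ge(1-\pi)\,\E f_1X_1 .
$$
It remains to note that
$\E f_1X_1=\E f^2-\E f\,\E X\ge(1/\mu-1)(\E f)^2$, by Cauchy--Schwarz and
$\E X\le\E f$.
\end{proof}

We will use the following crude consequence. Better constants can be found in
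\cite{FC,IKT}.

\begin{corollary}\label{ninth}
If $N\ge4$ reals have a nonnegative total and $N/3\le r\le2N/3$, then at
least one ninth of their $r$-subsets are nonnegative.
\end{corollary}
\begin{proof}
This is clear if the numbers are equal. Otherwise take $s=\E y(C)\ge0$, so
that $\E X_+=\E X_->0$. Lemma \ref{slice} gives $1\le\pi+4\mu$, and
$\pi\le9\mu/2$ because $\Pr(i\in C,\ j\notin C)\ge2/9$.
\end{proof}

The last lemma lets us change the size of a random set by using only elements
of a prescribed kind.

\begin{lemma}\label{coupling}
Fix $d\ge0$. Let $N\to\infty$ and $h/N\to p\in(0,1)$, and let $V\subset[N]$
satisfy $|V|\to\infty$. Then a uniform $h$-subset $B$ and a uniform
$(h+d)$-subset $B'$ of $[N]$ can be coupled so that
$B\subset B'\subset B\cup V$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
It is enough to treat $d=1$. Add to $B$ a uniformly random element of
$V\setminus B$, if there is one. A given $(h+1)$-set with $a$ elements in $V$
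arises with probability $\frac{a}{|V|-a+1}\binom Nh^{-1}$. By Chebyshev's
inequality almost all $(h+1)$-sets have $a=(p+o(1))|V|$, and for these the
probability is $(1+o(1))\binom{N}{h+1}^{-1}$. So the resulting set is within
total variation distance $o(1)$ of a uniform one.
\end{proof}

\section{The main result}\label{sec_main}

Let $L$ be the number of large nonnegative sets. As in \cite{AHS} and
\cite{WL}, we compare the nonnegative sets with the star. Let $\A$ be the
family of small negative sets containing $1$, and let $\B$ be the family of
nonempty small nonnegative sets avoiding $1$. A subscript on these families
restricts the size of the members. The number of small nonnegative sets is
$F(n,k)+|\B|-|\A|$. Both theorems reduce to the following statement.

\begin{proposition}\label{key}
Let $n$ be sufficiently large and $1\le k\le n-2$. If $x_2+x_3\ge0$ and
$L<T(n,k)$, then $|\B|<|\A|$.
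\end{proposition}

\begin{proof}[Proof of Theorems \ref{main} and \ref{unique}]
Sharpness was shown in the introduction. By Proposition \ref{key} we may
assume that $x_2+x_3<0$. If $x_2<0$, then $\B$ is empty and both theorems are
clear. Otherwise $\B=\{\{2\}\}$. Adding $2$ to the nonnegative $k$-sets that
contain $1$ and avoid $2$ gives $L\ge T_1-|\A|$. Since $L<T_1$, we get
$|\A|\ge1=|\B|$, and equality forces $L=T_1-1$.
\end{proof}

The rest of this section proves Proposition \ref{key}. Suppose that there is
a sequence of counterexamples with $n\to\infty$, that is,
$$
x_2+x_3\ge0,\qquad L<T_1,\qquad L<T_2,\qquad |\B|\ge|\A|.
$$
We pass to subsequences freely, and assume that $k/n\to\rho\in[0,1]$. If
$k=1$ or $k=n-2$, then $T(n,k)=1$ and $L=0$. As $x_2\ge0$, this contradicts
the result of \cite{AAH} quoted in the introduction. Thus $2\le k\le n-3$.

Adding $\{2\}$ or $\{2,3\}$ to a disjoint nonnegative $k$-set containing $1$
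shows that $L\ge T_1+\binom{n-3}{k-1}-2|\A_k|$. Therefore
\begin{equation}\label{far}
|\B|\ge|\A_k|>\frac12\binom{n-3}{k-1}.
\end{equation}
When $\rho<1$, the right-hand side has the order of $\binom{n-1}{k-1}$. Let
$a_j$ be the proportion of nonnegative sets among the $j$-sets. Then
\begin{equation}\label{excess}
0\le|\B|-|\A|=\sum_{j=1}^k\binom nj\Big(a_j-\frac jn\Big).
\end{equation}

For $k\ge n/2$ we describe large sets by their complements. Put
$$
y_i=-x_i,\qquad \sigma=y([n]),\qquad r=n-k-1,\qquad P=\{i:y_i\le0\}.
$$
Thus $y_1\le\cdots\le y_n$ and $1,2\in P$. Call a set $C$ \emph{high} if
$y(C)\ge\sigma$, which means that its complement is nonnegative. Then $L$ is
the number of high sets of size at most $r$, while
$T_2=\binom{n-3}{\le r-1}$ is the number of sets of size at most $r$ that
contain $n$ and avoid $1$ and $2$.

If $\sigma>0$, call $C$ \emph{low} if $y(C)\le0$ and \emph{middle} if
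$0<y(C)<\sigma$. The low sets are the nonnegative ones. Let $Z$ be the number
of middle sets with size in $[r+1,k]$. Complementation preserves this range
of sizes and exchanges low and high sets, and half of the sets in the range
contain $1$. So the terms with $j>r$ in \eqref{excess} add up to $-Z/2$.
Hence, for $k\ge n/2$ and $\sigma>0$,
\begin{equation}\label{gap}
Z\le2\sum_{j=1}^r\binom nj\Big(a_j-\frac jn\Big)\le2|\B_{\le r}|
\le2\binom{n}{\le r}.
\end{equation}

\subsection{The case $\rho\le1/2$}

Here we contradict \eqref{far}. Suppose first that $\rho=0$. Sets of size at
most $k-2$ number $o(\binom{n-1}{k-1})$, so it suffices to show that
$|\B_j|=o(\binom{n-1}{k-1})$ for $j\in\{k-1,k\}$. Let
$V=\{i\ge2:x_i\ge-x_1\}$. For $B\in\B_j$ and $i\in V\setminus B$, the set
$B\cup\{1,i\}$ is large and nonnegative. Hence $|\B_j|(|V|-k)\le(k+1)L$,
which is enough if $|V|/k\to\infty$. Otherwise we may assume that $|V|=O(k)$.
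Every $B\in\B_j$ has more than half of its elements in $V$, so
$$
|\B_j|\le\Big(\frac{4|V|}{n-1}\Big)^{\lfloor j/2\rfloor+1}\binom{n-1}{j}.
$$
The exponent is at least $1$ for $j=k-1$ and at least $2$ for $j=k$. In both
cases $|\B_j|=O(k/n)\binom{n-1}{k-1}$, as required.

Now let $0<\rho\le1/2$. We show that
\begin{equation}\label{fewB}
|\B_{k-j}|=o\left(\binom{n-1}{k-j}\right)\quad\text{for every fixed }j\ge0.
\end{equation}
Write $b=|\B_{k-j}|/\binom{n-1}{k-j}$ and assume that $b>0$. Fix $J\ge1$ and
let $V=\{i\ge2:x_i\ge-x_1/(J+j)\}$. Any $B\in\B_{k-j}$ satisfies
$|B\setminus V|\le(J+j)|B\cap V|$, so $|V|\to\infty$. Moreover $B$ stays
nonnegative when we add to it $1$ and at most $J+j$ elements of $V$. By Lemma
\ref{coupling} on $\{2,\ldots,n\}$, for each $0\le e<J$ at least
$(b-o(1))\binom{n-1}{k+e}$ sets of size $k+e+1$ are nonnegative. Since
$\rho\le1/2$, we have $\binom{n-1}{k+e}\ge(1-o(1))T_1$. Thus $L<T_1$ gives
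$b\le1/J+o(1)$, and \eqref{fewB} follows.

If $\rho<1/2$, the numbers $\binom{n-1}{k-j}$ decrease geometrically in $j$.
Then \eqref{fewB} gives $|\B|=o(\binom{n-1}{k-1})$, contradicting
\eqref{far}.

Finally let $\rho=1/2$. Since $|\A_k|=\binom nk(k/n-a_k)+|\B_k|$, by
\eqref{far} and \eqref{fewB} it suffices to prove that $a_k\ge1/2-o(1)$. Put
$k'=\min\{k,n-k-1\}$ and $w=\binom{n}{\le k'}/\binom{n}{k'}$, so that
$w\to\infty$. Let $I$ be the set of integers in $[k'-n^{2/3},k']$. The sets
of size less than $k'-n^{2/3}$ number $o(\binom{n}{k'})$. The sets of size
$n-j$ with $j\in I$ are large, and there are $(1-o(1))w\binom n{k'}$ of them,
while $L<T_1\le\binom{n}{k'}$. Hence $a_i=O(1/w)$ for some $i=n/2+o(n)$.

Let $j\in I\cup\{k'+1\}$ with $j\le n/2$. Apply \eqref{cov} with $a=i$ and
$b=n-2j$ to the indicators of the events that $A$ is nonnegative and that
$[n]\setminus B$ is nonnegative. By Corollary \ref{ninth}, both events occur
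with probability at least $a_{2j}/9$. Therefore
$(1/9-a_i)^2a_{2j}^2\le o(1)\,a_ia_{2j}$, and so $a_{2j}=o(1/w)$ uniformly in
$j$. A disjoint union of nonnegative sets is nonnegative, so \eqref{cov} with
$a=b=j$ gives
$$
a_{2j}\ge a_j^2-\frac{j}{n-j}a_j(1-a_j)=\frac{n}{n-j}\,a_j\Big(a_j-\frac jn\Big).
$$
Thus $a_j\le j/n+o(1/w)$ for all these $j$, and summing yields
\begin{equation}\label{plus}
\sum_{j=1}^{k'}\binom nj\Big(a_j-\frac jn\Big)_+=o\left(\binom nk\right).
\end{equation}
If $k<n/2$, then $k'=k$, and \eqref{excess} and \eqref{plus} give
$a_k\ge k/n-o(1)$. If $k\ge n/2$, then $k'=r$. We have $\sigma>0$, since
otherwise $a_i\ge1/9$. So $Z=o(\binom nk)$ by \eqref{gap} and \eqref{plus}.
Now $a_k$ is the proportion of high sets of size $r+1\le n/2$, and hence
$a_k=1-a_{r+1}-o(1)\ge1/2-o(1)$. This settles the case $\rho\le1/2$.

\subsection{The case $1/2<\rho<1$}

In this range we show that the sums over random subsets have a limit that
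looks like one of the two constructions, and then rule out each of them.

Put $q=1-\rho$. The $y_i$ are not all zero, as $L<T_2$, so we may scale them
to have $\sigma^2+\sum_i(y_i-\sigma/n)^2=1$. List the numbers $y_i-\sigma/n$
as $z_{n,1},z_{n,2},\ldots$ in decreasing order of absolute value. We may
assume that $\sigma\to\sigma_0$ and that $z_{n,i}\to z_i$ for each $i$.
Define $\beta\ge0$ by $\beta^2=1-\sigma_0^2-\sum_iz_i^2$, and for $0<p<1$ put
$$
X_p=\sum_iz_i(\xi_i-p)+\beta\sqrt{p(1-p)}\,G,\qquad Y_p=p\sigma_0+X_p,
$$
where the $\xi_i$ are Bernoulli variables of mean $p$, $G$ is standard
normal, and all are independent.

If $C$ is a uniform $j$-set and $j/n\to p$, then $y(C)$ converges to $Y_p$ in
distribution. To see this we use H\'ajek's coupling \cite{Ha}, as in
\cite{WL}: realize $C$ and a $p$-random set as initial segments of one random
permutation. Given its size $e$, their difference is a uniform $e$-set, so
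the sum of the $z_{n,i}$ over it has second moment at most $e/(n-1)$. As
$\E e=o(n)$, we may replace $y(C)$ by $p\sigma+\sum_iz_{n,i}(\xi_i-p)$. Now
separate a slowly growing number of initial terms, and apply Lindeberg's
central limit theorem to the others.

If $\beta>0$ or infinitely many $z_i$ are nonzero, then $X_q$ has no atoms
(in the second case by L\'evy's theorem on series of independent variables).
Applying Lemma \ref{bernoulli} to the approximating sums in this situation,
and to $X_q$ itself otherwise, we find that
\begin{equation}\label{limitlower}
\Pr(X_q>0)\ge\rho q\quad\text{unless }X_q\equiv0.
\end{equation}

Let $H_j$ be the proportion of high sets among the $j$-sets. The ratio
$L/\binom{n}{\le r}$ is an average of the numbers $H_{r-j}$, with weights
that converge to a geometric distribution on $j\ge0$. Also
$T_2/\binom n{\le r}\to\rho^2q$. Therefore
\begin{equation}\label{limitupper}
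\Pr(Y_q>\sigma_0)\le\inf_{j\ge0}\ \liminf_{n\to\infty}H_{r-j}\le\rho^2q .
\end{equation}
We have $Y_q-\sigma_0=X_q-\rho\sigma_0$, and $X_q\equiv0$ only if
$\sigma_0=\pm1$. So \eqref{limitlower} and \eqref{limitupper} force
$\sigma_0>0$, and then $\Pr(Y_q>0)\ge\rho q$.

By \eqref{gap}, for fixed $J\ge1$ the proportion of middle sets of size $r+J$
is at most $c(q/\rho)^J+o(1)$, where $c$ depends only on $q$. Hence
$H_{r+J}\ge\rho q-c(q/\rho)^J-o(1)$. A high set stays high when elements of
$P$ are removed. If $|P|\to\infty$, then Lemma \ref{coupling} gives
$H_{r-j}\ge H_{r+J}-o(1)$ for all fixed $j$ and $J$, which contradicts
\eqref{limitupper} for large $J$. So we may assume that $|P|$ is bounded.

Again by \eqref{gap}, for $q<p<\rho$ the proportion of middle sets of size
$\lfloor pn\rfloor$ tends to zero. Thus $\Pr(0<Y_p<\sigma_0)=0$ for these
$p$, and also for $p=q$ by weak continuity. If $X_q$ had no atoms, we would
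get $\Pr(Y_q>\sigma_0)=\Pr(Y_q>0)\ge\rho q$, contrary to \eqref{limitupper}.
So $\beta=0$, and the nonzero $z_i$ are $z_1,\ldots,z_d$ for some finite
$d\ge0$.

Put $u=\sigma_0-\sum_iz_i$. By Chebyshev's inequality, a random set $C$ of
size $(p+o(1))n$ satisfies
\begin{equation}\label{junta}
y(C)=pu+z(S)+o(1)\quad\text{with probability }1-o(1),
\end{equation}
where $S\subset[d]$ records which of the $d$ indices belonging to
$z_{n,1},\ldots,z_{n,d}$ lie in $C$. With probability bounded away from zero,
$C$ avoids these indices and $P$, and is then not low. As middle sets are
rare, $pu\ge\sigma_0$ for all $q<p<\rho$, and hence $qu\ge\sigma_0>0$.
Likewise, no sum $z(S)$ lies in
$$
\bigcup_{q<p<\rho}(-pu,\ \sigma_0-pu)=(-\rho u,\ \sigma_0-qu).
$$
The sums $z(\emptyset)=0$ and $z([d])=\sigma_0-u$ lie on opposite sides of
this interval. So $d\ge1$, and adding the $z_i$ one at a time shows that the
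smallest of them, say $-a$, satisfies
\begin{equation}\label{jump}
a\ge(\rho-q)u+\sigma_0\ge\rho\sigma_0/q .
\end{equation}
Note that $y_1\to-a$.

Suppose that $d=1$. By \eqref{junta}, almost no set of size $r+O(1)$ that
avoids $1$ is low. Since $\binom{n}{r-j}$ decreases geometrically in $j$, we
get $|\B_{\le r}|=o(\binom nr)$, and then $Z=o(\binom nr)$ by \eqref{gap}.
The complement of a member of $\A_k$ is a low or middle $(r+1)$-set avoiding
$1$. So $|\A_k|=o(\binom nr)$, contradicting \eqref{far}.

Suppose that $d\ge2$. With probability $\rho$ the variable $\xi_i$ belonging
to $-a$ vanishes. Then $Y_q=q(\sigma_0+a)+X'$, where $X'$ is the sum of the
other $d-1$ terms of $X_q$. By \eqref{jump} we have
$q(\sigma_0+a)\ge\sigma_0$, and so
$$
\rho^2q\ge\Pr(Y_q>\sigma_0)\ge\rho\Pr(X'>0)\ge\rho^2q .
$$
By the equality case of Lemma \ref{bernoulli}, $d=3$ and the other two $z_i$
are $b$ and $-b$ for some $b>0$. As $\Pr(X'=0)>0$, equality above also
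requires $q(\sigma_0+a)=\sigma_0$, and hence $qu=\sigma_0$ by \eqref{jump}.
Now $-b\notin(-\rho u,0)$, so $b\ge\rho u>\sigma_0$. We have $y_n\to b$ and
$y_3\to0$, and since $|P|$ is bounded, $y(P\setminus\{1,2\})\to0$. Therefore,
for large $n$, \emph{every} set that contains $n$ and avoids $1$ and $2$ is
high. This gives $L\ge T_2$, a contradiction.

\subsection{The case $\rho=1$}

Now write $q=r/n$, so that $q\to0$. Recall that $r\ge2$ and
\begin{equation}\label{T2}
L<T_2=\binom{n-1}{r-1}-(1+o(1))\binom{n-1}{r-2}.
\end{equation}
If $\sigma\le0$, then Pokrovskiy's theorem applied to the numbers
$y_i-\sigma/n$ gives at least $\binom{n-1}{j-1}$ high $j$-sets for each
$1\le j\le r$, and thus $L\ge T_2$. So $\sigma>0$ and $y_n>0$.

Call a number $s\ge0$ \emph{admissible} if every set $C$ with $|C|\le r$ and
$y(C)>s$ is high. For example, $\sigma$ is admissible. Put
$$
Q=\{i:y_i\ge\sigma\},\qquad M=\{i:|y_i|<\sigma\},\qquad
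v=\sum_{i<n}(y_i)_+ .
$$
The next two claims show that $M$ has linear size. Since the elements of $M$
are too small to turn a low set into a high one, the scarcity of middle sets
will then determine the structure of the sequence.

\begin{claim}\label{c1}
There is an absolute constant $K$ such that for large $n$, every admissible
$s$ satisfies $s>0$ and $y_{n-1}\le Ks$. Moreover, $|Q|=o(n)$.
\end{claim}
\begin{proof}
Let $C_j$ consist of the first $j$ entries of a random permutation of
$[n-1]$. Put $X=y(C_r)-s$ and $\Delta=s+\frac{r}{n-1}y_n$. For $0\le j\le r$
and $\theta_j=\frac{r-j}{n-1-j}$,
\begin{equation}\label{cond}
\E(X\mid C_j)=(1-\theta_j)y(C_j)+\theta_j(\sigma-y_n)-s
\ge(1-\theta_j)y(C_j)-\Delta .
\end{equation}
Apply Lemma \ref{slice} to $X$. We have $\mu\le L/\binom{n-1}{r}=O(q)$. We
also have $\pi\le2/3$. Otherwise some $i$ lies in at least
$\frac23\binom{n-3}{r-1}$ high $r$-subsets of $[n-1]$, and replacing $i$ by
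$n$ gives as many further high sets, contrary to \eqref{T2}. Hence
$\E X_+=O(q)\,\E X_-$. Since $\E X_-\le\E X_++\Delta$ by \eqref{cond}, we get
\begin{equation}\label{parts}
\E X_+=O(q\Delta),\qquad \E X_-\le(1+o(1))\Delta .
\end{equation}

Suppose that $s\le qy_n/4$. Then $\{n\}$ is high, so $\sigma\le y_n$. Let
$j\le r-1$. If $C_j\cup\{n\}$ is not high, then $y(C_j)\le s-y_n$, and
\eqref{cond} gives $\E(X\mid C_j)\le-(1-\theta_j)y_n$. By Jensen's and
Markov's inequalities and \eqref{parts}, this happens with probability at
most $(5/4+o(1))q$. If $r=2$, it follows that at most two pairs containing
$n$ are not high, so $L\ge(n-3)+1=T_2$. If $r\ge3$, then
$q\binom{n-1}{r-1}\le\frac32\binom{n-1}{r-2}$, and taking $j=r-1$ and $j=r-2$
gives
$$
L\ge\binom{n-1}{r-1}-\Big(\frac{15}{8}+o(1)\Big)\binom{n-1}{r-2}
+(1-o(1))\binom{n-1}{r-2}.
$$
Both conclusions contradict \eqref{T2}.

Thus $s>qy_n/4>0$ and $\Delta\le6s$. The event $n-1\in C_r$ has probability
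at least $q$, and by \eqref{cond} the mean of $X$ on it is at least
$(1-\theta_1)y_{n-1}-\Delta$. Together with \eqref{parts} this gives
$y_{n-1}\le Ks$.

Finally take $s=\sigma$. If $r\le8$, then $|Q|=o(n)$ because
$\binom{|Q|}{r}\le L=o(\binom nr)$. If $r>8$, then $C_8\subset Q$ implies
$\E(X\mid C_8)\ge\sigma$ by \eqref{cond}. So $\Pr(C_8\subset Q)=O(q)$ by
\eqref{parts}, and again $|Q|=o(n)$.
\end{proof}

\begin{claim}\label{c2}
For large $n$ we have $x(P)<\frac32v$ and $|M|\ge n/3$.
\end{claim}
\begin{proof}
If $v\le\frac23x(P)$, then $y_n-\sigma=x(P)-v\ge x(P)/3$. So $\{n\}$ is high,
and if $C\subset[n-1]$ and $C\cup\{n\}$ is not high, then
$x(C\cap P)>x(P)/3$. No three such sets $C$ are pairwise disjoint. By
Frankl's theorem, for each $j\le r-1$ at least $\binom{n-3}{j}$ sets of size
$j+1$ are high. Thus $L\ge T_2$, a contradiction.

If $|M|<n/3$, then Claim \ref{c1} gives $x(P)\ge(2/3-o(1))n\sigma$ and
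$v\le|M|\sigma+K|Q|\sigma\le(1/3+o(1))n\sigma$. This contradicts the first
assertion.
\end{proof}

By \eqref{gap}, there are at most $4\binom n{\le r}=2^{o(n)}$ middle sets of
all sizes. Choose an integer $h=o(n)$ with $2^h>4(n+1)\binom{n}{\le r}$; in
particular $h\ge r$. Let $\omega$ be the sum of the $h$ smallest numbers
$|y_i|$, and put
$$
u^+=\sum_{i\in M}(y_i)_+,\qquad u^-=\sum_{i\in M}(y_i)_-,\qquad u=u^++u^-.
$$
The $h$ indices in question lie in $M$, and $\omega\le3hu/n$.

\begin{claim}\label{c3}
Every $D\subset[n]\setminus M$ satisfies $y(D)\le\omega-u^+$ or
$y(D)\ge\sigma+u^--\omega$.
\end{claim}
\begin{proof}
Consider the cube formed by the sets $D\cup S$ with $S\subset M$. No low set
in it is adjacent to a high set. One of these two classes contains at most
half of the vertices. By the edge-isoperimetric inequality for the cube, the
number of edges leaving this class is at least its size. All these edges end
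at middle sets. Hence this class and the middle sets together have fewer than
$2^h$ members.

The maximum of $y$ on the cube is $y(D)+u^+$. Changing a maximizer
arbitrarily in the $h$ coordinates that define $\omega$ gives $2^h$ sets with
$y\ge y(D)+u^+-\omega$. If the class above is the high one, then one of these
sets is low, which is the first inequality. If it is the low one, the same
argument at the minimum $y(D)-u^-$ gives the second.
\end{proof}

Call $D$ \emph{lower} in the first case and \emph{upper} in the second. The
two bounds differ by $\sigma+u-2\omega>u/2$. Therefore adding to $D$ an index
$i\notin M$ with $|y_i|\le u/2$ does not change its type. We distinguish two
cases according to the type of the empty set.

First suppose that $\emptyset$ is lower, that is, $u^+\le\omega$. Then at
most $h$ indices in $M$ have $y_i>0$. We check that $\omega$ is admissible.
If $|C|\le r$ and $y(C)>\omega$, then $C\setminus M$ cannot be lower, so it
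is upper. The set $M\setminus C$ contains at least $h$ indices with
$y_i\le0$, so $y(C\cap M)\ge\omega-u^-$. Adding the two bounds gives
$y(C)\ge\sigma$, as needed. By Claim \ref{c1}, $\omega>0$ and
$y_{n-1}\le K\omega\le u/2$. Hence $Q\setminus\{n\}$ is lower, and
$$
v\le y(Q\setminus\{n\})+u^+\le\omega .
$$
But $x(P)\ge u^-\ge u-\omega$, which contradicts Claim \ref{c2}.

Now suppose that $\emptyset$ is upper, that is, $\sigma+u^-\le\omega$. Then
$y_{n-1}\le K\sigma\le u/2$ and $v\ge u^+-\sigma\ge u-\omega$. Call
$i$ \emph{heavy} if $x_i>u/2$; such an index lies in $P\setminus M$. The set
$P\setminus M$ is lower, because
$$
y(P\setminus M)\le y([n]\setminus M)=\sigma-u^++u^-\le\omega-u^+ .
$$
So there is a heavy index. If $i$ is heavy, then $y_i<-\omega$, so $\{i\}$ is
lower, and so is $\{i\}\cup(Q\setminus\{n\})$. This gives
$x_i\ge v-\omega=(1-o(1))v$. By Claim \ref{c2}, the only heavy index is $1$.
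Hence $P\setminus(M\cup\{1\})$ is upper, which means that
\begin{equation}\label{light}
x(P\setminus\{1\})+\sigma\le\omega .
\end{equation}
Any $h$ of the numbers $|y_i|$ add up to at least $\omega$. So \eqref{light}
implies that $|P|\le h$, and that every set of size at least $2h$ that avoids
$1$ is high.

All but at most $2h$ indices have $y_i\ge\omega/h>0$. Let $C$ be a random
$j$-subset of $\{2,\ldots,n\}$, where $1\le j\le r$. By \eqref{light},
$\E\,x(C\cap P)\le j\omega/(n-1)$. Markov's inequality now shows that with
probability $1-O(h/n)$, at least half of the elements of $C$ have
$y_i\ge\omega/h$, and $x(C\cap P)<j\omega/(2h)$. Thus $y(C)>0$ with
probability $1-o(1)$, uniformly in $j$. This has two consequences. The first
is that $|\B_{\le r}|=o(\binom nr)$, and so $Z=o(\binom nr)$ by \eqref{gap}.
The second is that $y_{n-1}<\sigma$. Otherwise almost every $(r-1)$-subset of
$\{2,\ldots,n-2\}$ would become high on adding either $n-1$ or $n$, giving
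$L\ge(2-o(1))\binom{n-1}{r-1}$.

To finish, let $D_j$ consist of $2$ and the first $j$ entries of a random
permutation of $\{3,\ldots,n-1\}$. The probability that one of
$D_r,\ldots,D_{2h}$ is a middle set is at most $Z/\binom{n-3}{r}=o(1)$. The
set $D_{2h}$ is high, and deleting an element with $y_i<\sigma$ from a high
set cannot produce a low set. So $D_r$ is high with probability $1-o(1)$.
Since $y_2\le0$, the same holds for the $r$-set $D_r\setminus\{2\}$. Hence
$L\ge(1-o(1))\binom nr$, contradicting \eqref{T2}. This completes the proof
of Proposition \ref{key}. \qed

\section{Concluding remarks}

We have determined, for all large $n$ and all $k$, the least number of large
nonnegative subsets in a sequence that has more than $F(n,k)$ small ones. The
proof uses compactness and gives no explicit value of $n_0$. Some lower bound
on $n$ is necessary. For $n=9$ and $k=2$, the sequence consisting of four
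zeros and five entries $-1$ has $11>F(9,2)$ small nonnegative sets and only
$5<T(9,2)$ large ones. We do not know the complete list of exceptional pairs
$(n,k)$, which is finite by Theorem \ref{main}. It also remains open how the
maximum number of small nonnegative sets grows once $T(n,k)$ or more
exceptions are allowed.

The first proof in \cite{AAH} rests on a perfect matching in the following
bipartite graph, where $m\ge r+1$. Each side consists of the subsets of $[m]$
with size in $[1,r]$, and two sets are adjacent if they are disjoint and
their sizes add up to at least $r+1$. The matching is obtained there from
Hall's theorem, and the authors ask for an explicit one. It can be read off
from the explicit symmetric chain decomposition of Greene and Kleitman
\cite{GK}. For a chain $C_i\subset\cdots\subset C_{m-i}$ with $|C_j|=j$, put
$\alpha=\max\{i,1\}$ and $\beta=\min\{m-i,r\}$. For $\alpha\le a\le\beta$,
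match $C_a$ with $[m]\setminus C_{m-b}$, where $b=\alpha+\beta-a$. Since
$r+1\le\alpha+\beta\le m$, these two sets are adjacent, and every vertex on
either side is used exactly once.

\end{document}
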